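# Short Proofs for the Asymmetric Complexity of the $L_\infty$ Hausdorff Distance Under Translation

Claude

*Autonomous unpublished manuscript*

## Abstract

Given sets $P,Q\subset\mathbb R^d$ of $n$ and $m$ points, we ask whether some translate of $P$ has directed $L_\infty$ Hausdorff distance at most $\delta$ to $Q$. The main result of Angrick, Buchin, Gokaj and Künnemann (2026) on this problem consists of an $\tilde O(n^4m)$-time algorithm for $d=3$ and two reductions from (hyper)clique detection. We give short proofs of all three parts.

- For $d=3$, one plane sweep solves the problem in time $O(n^2m\log nm)$. It needs no algorithm for the union of cubes, no bound on the complexity of that union, and no general position. It also saves a factor of $n^2$.
- For $d\ge4$ and $n\le m$, the reduction comes down to one explicit shape per non-edge, together with shapes that force pairs of coordinates to be equal.
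- For $d=3$ and $m\le\sqrt n$, one observation about carries in base $2N$ replaces the geometric case analysis.

## 1 Introduction

The directed Hausdorff distance from $P$ to $Q$ is $\delta_{\vec H}(P,Q)=\max_{p\in P}\min_{q\in Q}\|p-q\|_\infty$. To compare shapes irrespective of position, one lets $P$ move. The decision problem *Hausdorff under Translation* (HuT) asks whether $\delta_{\vec H}(P+\tau,Q)\le\delta$ for some $\tau\in\mathbb R^d$. Throughout, $n=|P|$, $m=|Q|$, $\delta>0$, and $d$ is constant.

For $d\ge 3$, HuT can be solved in time $\tilde O((nm)^{d/2})$, by work of Chew, Dor, Efrat and Kedem [7] and of Chan [5]. Chan also showed that for $m\le n$ no combinatorial algorithm is polynomially faster, under the combinatorial $k$-clique hypothesis. This leaves the following question.

> **Question.** *What happens for $n\ll m$, and what happens for algorithms that are not combinatorial?*

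Angrick, Buchin, Gokaj and Künnemann [2, Section 3] showed that $n$ and $m$ play different roles. In three dimensions, HuT takes almost linear time if $n=m^{o(1)}$, whereas hyperclique detection reduces to it with exponent $3/2$ if $m\le\sqrt n$. They also gave reductions for small $n$ in all dimensions $d\ge4$. We reprove these results. Their further results, on the one-dimensional, discrete and undirected variants, are not our subject.

### 1.1 Our Results

The lower bounds of [2] against general algorithms assume the 3-uniform hyperclique hypothesis. That hypothesis has since been refuted by Fischer [8] and by Chan, Itakura, Ma and Yu [6]. We therefore prove the underlying reductions, which are unconditional.

Call a parameter regime of HuT **$\rho$-hard for uniformity $u$** if there is a constant $\kappa$ with the following property. For infinitely many $k$, the $k$-clique problem in $k$-partite $u$-uniform hypergraphs with $N$ vertices per part reduces, combinatorially and in time $O(n+m)$, to one HuT instance in the regime with
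$$(nm)^\rho=O(N^{k+\kappa}).$$

**Main Theorem.**

1. *Let $d\ge4$, $\lambda\in(0,1]$ and $u\in\{2,3\}$. HuT in $d$-D with $n=\Theta(m^\lambda)$ is $\lfloor \frac d2\rfloor\frac{\lambda+u}{u\lambda+u}$-hard for uniformity $u$.*
2. *Let $\lambda\in(0,1/2]$. HuT in 3-D with $m=\Theta(n^\lambda)$ is $\frac32$-hard for uniformity 3.*
3. *HuT in 3-D has a deterministic combinatorial algorithm with running time $O(n^2m\log nm)$.*

In parts 1 and 2 we have $\rho>1$. An $O((nm)^{\rho-\varepsilon})$-time algorithm, where we may assume $\varepsilon\le\rho-1$, thus detects $k$-cliques in time $O(N^{(1-\varepsilon/\rho)(k+\kappa)})$. This is $O(N^{k-1})$ for large $k$. Hence parts 1 and 2 give the conditional lower bounds of [2], with the same exponents and ranges of $\lambda$.

Part 3 improves the bound $\tilde O(n^4m)$ of [2]. For $d=3$, it attains the running time $\tilde O(n^{\lceil d/2\rceil}m^{\lfloor d/2\rfloor})$ raised there as a possibility.

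**On the algorithm.** Each point of $P$ gives rise to a union of $m$ congruent cubes. The algorithm of [2] assumes general position, merges every triple of these unions, and tests the resulting vertices with range trees. It rests on the output-sensitive union algorithm of Agarwal and Steiger [1] and on the linear complexity of a union of congruent cubes [4].

We use neither result. We cut space into cells in which cubes look like octants, as in [5], and maintain staircases in search trees, as in the maxima algorithm of Kung, Luccio and Preparata [10]. Splitting the growth of a staircase into disjoint rectangles is also standard; see, e.g., [12, Appendix D.2]. To our knowledge, the new step is to look for a solution only in these rectangles and to pay for the search by their disjointness.

**On the reductions.** The basic ideas come from earlier work:

- Storing vertices as digits, covering grids by translated diagonals, and packing several shapes into one HuT instance are from Chan [5].
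- Spending two coordinates on one number is from [2].
- The redundant digit order in 3-D is Künnemann's [11] (see also [9]), truncated as in [2].

We simplify the constructions built on these ideas and prove everything we need about them. For part 1, [2] passes through three intermediate problems, slices a hypercube by induction, and takes $2^{\lfloor d/2\rfloor}$ mirrored copies of the instance. For part 2, it decomposes each forbidden region by a case distinction on how a non-edge is spread over the axes. We use one intermediate problem for both parts and write the shapes down directly in terms of digits.

## 2 Preliminaries

We write $[U]=\{0,\dots,U-1\}$ and work on the Real RAM. Problems and hypotheses are listed in Appendix A. A translation $\tau$ is *feasible* if $P+\tau$ lies in the union of the cubes of side $2\delta$ centered at $Q$. We often specify these cubes instead of $Q$.

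Apart from sorting and balanced search trees, we use one textbook result.

**Fact 2.1** (Bentley [3]). *The area of the union of $K$ axis-parallel rectangles can be computed in time $O(K\log K)$.*

### 2.1 Covering by Translated Tiles

This subsection is needed only for the reductions. An *orthant* is a subset of $\mathbb Z^d$ defined by at most one inequality, $x_i\ge\alpha$ or $x_i\le\alpha$, per coordinate. A *tile of complexity $c\ge1$* is the complement of a union of $c$ orthants. When tiles are intersected, their complexities add.

**Definition 2.2** (Tile Cover). We are given an integer $U$, tiles $D_1,\dots,D_J$, and sets of *offsets* $T_1,\dots,T_J\subseteq[U]^d$. A point is *covered* if it lies in some $T_j+D_j$. Decide whether $[U]^d$ contains an uncovered point.

The next lemma is a discrete form of Chan's packing argument [5].

**Lemma 2.3.** *Let $c_j$ be the complexity of $D_j$. For any $n\ge2+\sum_j|T_j|$ and $m\ge2+\sum_jc_j$, Tile Cover reduces in time $O(n+m)$ to HuT in $d$-D with $|P|=n$ and $|Q|=m$.*

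*Proof.* Put $\delta=U$, $W=[-U,U]^d$ and $o_j=5Uj\cdot(1,\dots,1)$. Discard the orthants that miss $W$. Every other orthant agrees on $W\cap\mathbb Z^d$ with a cube of side $2U$ that has integer vertices and lies in $[-3U,3U]^d$. For each $j$, take the cubes of the orthants defining $D_j$, shifted by $o_j$, and put the points $o_j-t$ for $t\in T_j$ into $P$. Add the anchor points $o_0$ and $o_{J+1}$ and the anchor cubes $[0,2U]^d$ and $o_{J+1}+[-U-1,U-1]^d$.

The anchor cubes are extreme in every coordinate. So both anchor points land in cubes if and only if $\tau\in[0,U-1]^d$. As all data are integers, rounding down preserves feasibility, and it suffices to consider $\tau\in[U]^d$. Then $o_j-t+\tau$ lies in $o_j+W$, which meets only cubes created for $D_j$. It therefore lands in a cube if and only if $\tau-t\notin D_j$. Thus $\tau$ is feasible if and only if it is uncovered.

To reach the prescribed $m$, first append empty tiles without offsets, each contributing one cube. To reach the prescribed $n$, add points of $[0,U]^d$, which stay in the first anchor cube. ∎

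A *diagonal of length $c$* in two coordinates $x,y$ is a set of the form $\{(x,y)\in\bigcup_{r=1}^cI_r\times I'_r\}$, where $I_1<\dots<I_c$ and $I'_1<\dots<I'_c$ are nonempty bounded intervals of integers. The other coordinates are unrestricted.

**Observation 2.4.** *A diagonal of length $c$ is a tile of complexity $2c+2$.*

*Proof.* Take the four halfspaces outside its bounding rectangle and, for each $r<c$, the orthants
$$\{x<\min I_{r+1},\ y>\max I'_r\}\quad\text{and}\quad\{x>\max I_r,\ y<\min I'_{r+1}\}.$$
None of them meets the diagonal. Given a point outside all of them, let $r$ be maximal with $x\ge\min I_r$ and $y\ge\min I'_r$. If $r=c$, the point is in $I_c\times I'_c$. Otherwise, say $x<\min I_{r+1}$. Avoiding the first orthant forces $y\le\max I'_r$, and avoiding the second then forces $x\le\max I_r$. ∎

## 3 Directed HuT in Dimension $d\ge3$

The three subsections prove the three parts of the Main Theorem and can be read independently. In both reductions we identify each part of the hypergraph with $[N]$. Constants in $O(\cdot)$ may depend on $k$.

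### 3.1 Lower Bounds for $n\le m$

**Theorem 3.1.** *Let $d\ge4$, $h=\lfloor d/2\rfloor$, $\lambda\in(0,1]$, $u\in\{2,3\}$ and $\rho=h\frac{\lambda+u}{u\lambda+u}$. HuT in $d$-D with $n=\Theta(m^\lambda)$ is $\rho$-hard for uniformity $u$.*

*Proof.* For a large integer $b$, put
$$a=\lfloor\lambda b/u\rfloor,\qquad k=h(a+b),\qquad B=N^b,\qquad U=N^{a+b}.$$
Let $H$ be the set of the $N^a$ multiples of $B$ in $[U]$. Name the coordinates $x_1,y_1,\dots,x_h,y_h$, leaving one unused if $d$ is odd. The numbers $x_1,\dots,x_h\in[U]$ have $k$ base-$N$ digits in total, which we read as one vertex from each part. Unspecified coordinates of offsets are $0$.

*Step 1: Forcing $x_i=y_i$.* The set $\{0\le x_i<B,\ x_i<y_i\}$ is a tile of complexity $B+2$, since its complement is
$$\{x_i<0\}\ \cup\ \{x_i\ge B\}\ \cup\bigcup_{r\in[B]}\{x_i\ge r,\ y_i\le r\}.$$
With the offsets $x_i=y_i\in H$, it covers exactly the points of $[U]^d$ with $x_i<y_i$. For every $i$, we use this tile and the one with $x_i$ and $y_i$ exchanged.

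*Step 2: Excluding a non-edge $e$.* Let $I$ be the set of the at most $u$ indices $i$ for which $e$ prescribes a digit of $x_i$. Treat the $a$ high and $b$ low digits separately. The values of $x_i$ that agree with $e$ then form a set $H_i+L_i$ with $H_i\subseteq H$ and $L_i\subseteq[B]$. Use the tile
$$D_e=\{x_i=y_i\in L_i\text{ for all }i\in I\}$$
with the at most $N^{ua}$ offsets given by $x_i=y_i\in H_i$ for $i\in I$. As an intersection of at most $u$ diagonals, $D_e$ has complexity $O(B)$. Among the points left by Step 1, it covers exactly those whose vertex tuple contains $e$.

Hence an uncovered point exists if and only if a $k$-clique does. There are $O(N^u)$ non-edges, so we have $O(N^{ua+u})$ offsets and total complexity $O(N^{b+u})$. Lemma 2.3 applies with $m=\Theta(N^{b+u/\lambda})$ and $n=\Theta(N^{\lambda b+u})=\Theta(m^\lambda)$. The exponent of $N$ in $(nm)^\rho$ is
$$h\Big(1+\frac\lambda u\Big)\Big(b+\frac u\lambda\Big)\le k+h\Big(2+\frac u\lambda\Big).\qquad∎$$

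### 3.2 The Lower Bound in 3-D

Let $k=9g$ and name the parts $X_i,Y_i,Z_i$ for $1\le i\le3g$. Put $U=(2N)^{4g}$ and write the coordinates $x,y,z\in[U]$ in base $2N$. Label their digit positions, most significant first, by
$$\begin{aligned}x&:\ X_1,\dots,X_{3g},\ Y_{3g},\dots,Y_{2g+1},\\ y&:\ Y_1,\dots,Y_{3g},\ Z_{3g},\dots,Z_{2g+1},\\ z&:\ Z_1,\dots,Z_{3g},\ X_{3g},\dots,X_{2g+1}.\end{aligned}$$
A label with index $\ell$ occurs at position $\ell$ of one coordinate. If $\ell>2g$, it also occurs at position $6g+1-\ell$ of another. A digit $\xi$ *selects* the vertex $\xi\bmod N$ of the part labeling its position.

Call a set of positions *cheap* if it is contained in prefixes of $x,y,z$ of total length at most $6g+1$, two of which have length at least $2g$. The following property of the labeling is essentially the one in [2, 11].

**Observation 3.2.** *The two occurrences of a repeated label form a cheap set. Any three labels have occurrences that form a cheap set.*

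*Proof.* For a repeated label of index $\ell$, use lengths $\ell$, $6g+1-\ell$ and $0$. For three labels that avoid one of the letters, use $3g$, $3g$ and $0$. Otherwise the labels are $X_i,Y_j,Z_\ell$, and by cyclic symmetry $\ell\ge i,j$. Use $(2g,2g,2g)$ if $\ell\le2g$, and $(\ell,6g+1-\ell,0)$ if not. ∎

We impose $O(1)$ *constraints*, each reading one cheap set. The two occurrences of a repeated label must select the same vertex. For any three distinct labels, the occurrences from Observation 3.2 must select an edge.

A point satisfying all constraints yields a $k$-clique. Conversely, a $k$-clique yields such a point that is *high*, meaning that all its digits are at least $N$. So our tiles may cover extra points as long as these are not high. This slack lets us ignore carries.

**Lemma 3.3.** *Let $0\le s\le2g-3$, and let $F\subseteq[U]^3$ be the set of points violating a given constraint. There are a tile $D$ of complexity $O(N^s)$ and a set $T$ of $O(N^{6g+1-s})$ offsets such that $F\subseteq T+D$ and every high point of $T+D$ lies in $F$. Both can be listed in time $O(N^{6g+1-s})$.*

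*Proof.* Fix prefixes witnessing cheapness, where those of $x$ and $y$, say, have length at least $2g$. In each of these two, choose $s$ positions that the constraint does not read, and pair them up in order.

- Let $D$ consist of the points of $[U]^3$ in which the two digits of each pair are equal and less than $N$, and all other digits in the prefixes are $0$.
- Let $T$ consist of the points of $F$ in which the smaller digit of each pair is $0$ or $N$, and all digits after the prefixes are $0$.

As the common digits run through $[N]^s$ lexicographically, the prefixes of $x$ and $y$ both increase strictly. So $D$ is a diagonal of length $N^s$ with $z$ restricted to an interval, and it has complexity $O(N^s)$. In $T$, each pair takes only $O(N)$ values. This leaves $O(N^{6g+1-s})$ candidates, each of which is tested by one lookup in the adjacency table.

Given a point of $F$, subtract $\min(\xi,\eta)\bmod N$ from both digits $\xi,\eta$ of each pair, and clear the digits after the prefixes. What we removed is in $D$, and what remains is in $T$. Hence $F\subseteq T+D$.

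Now add some $t\in T$ and $v\in D$ in base $2N$. At every unpaired position, one of the two digits is $0$. If a coordinate has a carry, its least significant carry therefore arises at a paired position. There it leaves a digit of at most $(2N-1)+(N-1)-2N<N$. So if $t+v$ is high, no carry occurred. Then $t+v$ agrees with $t$ at all positions that the constraint reads, and it lies in $F$. ∎

**Theorem 3.4.** *For $\lambda\in(0,1/2]$, HuT in 3-D with $m=\Theta(n^\lambda)$ is $\frac32$-hard for uniformity 3.*

*Proof.* Let $g$ be large, and put $\mu=6g\lambda/(1+\lambda)\le2g$ and $s=\lfloor\mu\rfloor-3$. Apply Lemma 3.3 to every constraint. An uncovered point satisfies all constraints, and the high point of a clique is uncovered. So an uncovered point exists if and only if a $k$-clique does.

Lemma 2.3 applies with $n=\Theta(N^{6g-\mu+5})$ and $m=\Theta(N^{\mu+5\lambda})=\Theta(n^\lambda)$. Then $nm=O(N^{6g+8})$, so $(nm)^{3/2}=O(N^{k+12})$. ∎

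### 3.3 A Sweep Algorithm for $m\gg n$

For $p\in P$ and $q\in Q$, give the cube $q-p+[-\delta,\delta]^3$ the *color* $p$. A translation is feasible exactly when it is *colorful*, that is, contained in an object of every color. We first solve this problem for octants. In the following lemma, all sets are sets of integer points, clipped to the given box.

**Lemma 3.5.** *Suppose we are given a box and $M$ octants with apexes in the box, colored with $n\le M$ colors. We can decide in time $O(nM\log M)$ whether the box contains a colorful point.*

*Proof.* A *class* consists of the octants of one color and one of the eight orientations.

*Step 1: The sweep.* Move a horizontal plane upward. An octant opening upward is inserted at the height of its apex. An octant opening downward is present from the start and is deleted at the height of its apex. At equal heights, insertions come first.

The present octants of a class project to a *staircase*, a union of equally oriented quadrants in the $(x,y)$-plane. We keep its corners, the apexes of the maximal quadrants, in a balanced search tree. Their order by $x$ is also monotone in $y$.

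An insertion adds at most one corner and removes some number $j$ of consecutive corners. Vertical cuts at the removed corners split the region gained by the staircase into at most $j+1$ rectangles, which we call *fresh*. The staircase of an upward class only grows, and each corner is removed at most once. Therefore:

> $(*)$ There are at most $2M$ fresh rectangles, and those of one class are pairwise disjoint.

For a downward class, we insert its octants before the sweep in reverse order of deletion, record the changes, and undo them during the sweep. These classes create no fresh rectangles. All updates together take time $O(M\log M)$.

To *test* a rectangle means to decide whether one of its points currently lies in a staircase of every color. We test the base of the box at the start, and each fresh rectangle right after the insertion that creates it.

A successful test gives a colorful point on the current plane. Conversely, if $(x,y,z)$ is colorful, then at some moment $(x,y)$ lies in a staircase of every color. The first such moment is either the start or an insertion by which some staircase gains $(x,y)$. In both cases a test succeeds.

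*Step 2: One test.* Let $k_R$ be the number of octants whose apex projects into the rectangle $R$. We test $R$ in time $O((n+k_R)\log M)$.

Consider a staircase that opens to the right (the other case is symmetric), and walk through the columns of $R$ from left to right. The staircase covers a top or bottom segment of each column, and this segment changes only at corners. A corner at which it changes either lies in $R$ or makes the segment the whole column. The latter happens at most once. These corners are consecutive in the tree, so one search and a scan list them.

For each color, cut $R$ vertically at these places, for all its at most eight staircases. In each resulting strip, the points missed by the color form a possibly empty rectangle, found by one search per staircase. Over all colors we obtain at most $k_R+9n$ rectangles. The test succeeds if and only if they do not cover $R$. Viewing integer points as unit pixels, we decide this by Fact 2.1.

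*Step 3: Counting.* By $(*)$, a projected apex lies in at most one fresh rectangle of each of the at most $4n$ upward classes. Including the base, we get $\sum_Rk_R\le(4n+1)M$ over at most $2M+1$ tests. The total time is $O(nM\log M)$. ∎

**Theorem 3.6.** *Directed HuT in 3-D can be decided in time $O(n^2m\log nm)$.*

*Proof.* If some cubes, one of each color, have a common point, then the lower corner of their intersection is colorful. So it suffices to consider points each of whose coordinates is a coordinate of a cube vertex. On each axis, sort these values and cover them greedily by disjoint intervals of the form $[\alpha,\alpha+2\delta)$. Call the products of these intervals *cells*.

If such an interval meets a closed interval of length $2\delta$, it contains exactly one of its endpoints. Hence a cube meets only the eight cells containing its vertices. In each of them it coincides with an octant whose apex is that vertex.

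Replace coordinates by their ranks, giving equal values equal ranks, and group the $8nm$ octants by cell. Apply Lemma 3.5 to each cell in which all $n$ colors occur. The values of $M$ sum to at most $8nm$, which gives the bound. ∎

**Remark 3.7.** Even Fact 2.1 is unnecessary for the bound of [2]. In Step 2, make the cuts of all colors at once, and check one column of each of the $O(n+k_R)$ strips by sorting its $n$ missed intervals. This gives time $O(n^3m\log nm)$ with sorting and search trees alone.

Since $n^2m=(nm)^{3/2}\sqrt{n/m}$, we obtain the following.

**Corollary 3.8.** *For every constant $\lambda<1$ there is an $\varepsilon>0$ such that HuT in 3-D with $n=O(m^\lambda)$ can be decided combinatorially in time $O((nm)^{3/2-\varepsilon})$.*

By Chan's lower bound [5], this fails at $\lambda=1$ under the combinatorial $k$-clique hypothesis. Under that hypothesis, the cutoff asked for in [2] therefore lies at the balanced case for combinatorial algorithms.

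## 4 Open Questions

- Can HuT be solved in time $\tilde O(n^{\lceil d/2\rceil}m^{\lfloor d/2\rfloor})$ for odd $d\ge5$? Our sweep relies on cross-sections being planar.
- Do the new hyperclique algorithms [6, 8] extend to HuT in 3-D with $m\le\sqrt n$? By Theorem 3.4, time $O((nm)^\gamma)$ with $\gamma\ge1$ would give time $N^{2\gamma k/3+O(1)}$ for 3-uniform $k$-clique.

## A Problems and Hardness Hypotheses

**The $u$-uniform $k$-clique problem.** The input is a $u$-uniform hypergraph with $k$ parts of $N$ vertices each. The task is to decide whether one can pick a vertex from each part so that any $u$ of the picked vertices form an edge. A *non-edge* is a set of $u$ vertices from distinct parts that is not an edge. The version without parts reduces to this one by taking $k$ copies of the vertex set.

**Hypotheses.** The *combinatorial $k$-clique hypothesis* asserts that for $u=2$, $k\ge3$ and $\varepsilon>0$, no combinatorial algorithm runs in time $O(N^{k-\varepsilon})$. Here "combinatorial" has its usual informal meaning of avoiding fast matrix multiplication and related algebraic techniques. The *3-uniform hyperclique hypothesis*, refuted in [6, 8], asserted the same for $u=3$, $k\ge4$ and all algorithms. The Main Theorem assumes neither.
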